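# A short proof of the characterization of strong partially greedy bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berasategui, Berná and Lassalle proved that a Markushevich basis is strong partially greedy if and only if it is quasi-greedy and conservative. We give a short self-contained proof. One identity replaces the two tools on which earlier proofs rest: the truncation estimate and unconditionality for constant coefficients. The same proof works in quasi-Banach spaces. In Banach spaces, it gives the optimal order of dependence on the quasi-greedy constant.

## 1. The theorem and earlier proofs

Let $X$ be a real or complex Banach space with a semi-normalized Markushevich basis $(e_n)$. Thus the $e_n$ span a dense subspace, the biorthogonal functionals $e_n^*$ separate points, and both sequences are bounded. Write $x_n=e_n^*(x)$, and note that $x_n\to0$. For finite $A\subset\mathbb N$ and unimodular scalars $\varepsilon_n$, put

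$$P_Ax=\sum_{n\in A}x_ne_n,\qquad 1_A=\sum_{n\in A}e_n,\qquad 1_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n .$$

Let $P_k=P_{\{1,\dots,k\}}$ and $P_0=0$. We write $E<F$ if every element of $E$ is smaller than every element of $F$. A finite set $A$, possibly empty, is *greedy* for $x$ if $|x_i|\ge|x_j|$ for all $i\in A$ and $j\notin A$.

The following definitions use the least possible constants. In them, $A$ is any greedy set for $x$, and $E<F$ are any finite sets with $|E|\le|F|$. The basis is

- *quasi-greedy* if $\|x-P_Ax\|\le K\|x\|$ (so $K\ge1$);
- *conservative* if $\|1_E\|\le\Delta\|1_F\|$;
- *superconservative* if $\|1_{\varepsilon E}\|\le\Delta_s\|1_{\eta F}\|$ for all signs $\varepsilon,\eta$;
- *partially greedy* if $\|x-P_Ax\|\le C_p\|x-P_kx\|$ for $k=|A|$;
- *strong partially greedy* if $\|x-P_Ax\|\le C_{sp}\|x-P_kx\|$ for all $0\le k\le|A|$.

**Theorem 1** ([BBL, Theorem 5.1]). *The following are equivalent.*

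1. *The basis is strong partially greedy.*
2. *It is quasi-greedy and partially greedy.*
3. *It is quasi-greedy and superconservative.*
4. *It is quasi-greedy and conservative.*

**Earlier proofs.** The characterization for Schauder bases is due to Dilworth, Kalton, Kutzarova and Temlyakov [DKKT, Theorem 3.4]; see also [DK]. It was extended to Markushevich bases in [BBL], and to quasi-Banach spaces by Berná [B], using [AABW].

The substantial implication is 4 ⇒ 1. All the proofs I know use two preliminary results about quasi-greedy bases.

- **Truncation.** If $F$ is greedy for $y$ and $\eta_n=\operatorname{sign}y_n$, then $\min_F|y_n|\,\|1_{\eta F}\|\lesssim\|y\|$. This is proved by Abel summation or an integral representation, and by a longer argument in quasi-Banach spaces.
- **Unconditionality for constant coefficients** [W]. This is used to remove the signs $\eta$.

In [BBL], the implication passes through superconservativeness. It combines their Theorem 1.12 and Proposition 2.4 with Lemmas 2.1, 2.3, 2.7 and 3.3 of [BBG].

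**What is new.** The proof of 4 ⇒ 1 below uses neither preliminary result, and no signed indicator sums or auxiliary parameters. The identity $(*)$ and a geometric series replace them. Since local convexity is not needed, one argument also covers the quasi-Banach case.

Lemma 1, the decomposition $(**)$ and the easy implications are standard. Up to its constant, the statement of Lemma 2 is [DKKT, Lemma 2.2]; the simplification lies in its proof. That proof adapts a perturbation used by Berasategui and Berná for weak greedy sums [BB, Section 3], and a splitting into geometric bands as in [AABW]. The point is that the perturbation controls every subset of a band directly, so the coefficients never have to be made constant.

Section 2 is the complete proof. The later sections are supplements and are not used in it.

## 2. The proof

**Lemma 1.** *Let $I$ be finite, and suppose $\|\sum_{n\in S}v_n\|\le M$ for all $S\subset I$. Then $\|\sum_{n\in I}a_nv_n\|\le4M$ whenever all $|a_n|\le1$.*

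*Proof.* If all $a_n\in[0,1]$, their binary expansions give sets $S_j\subset I$ with $\sum a_nv_n=\sum_{j\ge1}2^{-j}\sum_{n\in S_j}v_n$. This has norm at most $M$. In general, split the real and imaginary parts of $a_n$ into positive and negative parts. ∎

**Lemma 2.** *Let the basis be quasi-greedy. If $|y_n|\ge t>0$ for all $n\in F$, then $t\|1_F\|\le64K^2\|y\|$.*

*Proof.* Put $\delta=1/(4K)$ and $q=1-\delta\ge3/4$. Fix $s>0$ and consider the band

$$B=\{n\in F:\ s\le|y_n|<s/q\}.$$

Let $R(w)$ be the vector obtained from $w$ by deleting all coefficients of modulus at least $s$. Then $\|R(w)\|\le K\|w\|$.

Let $S\subset B$ and $u=P_Sy$. Subtracting $\delta u$ from $y$ pushes the coefficients in $S$ below $s$ in modulus and changes no others. Hence

$$qu=R(y-\delta u)-R(y).\tag{$*$}$$

Taking norms gives $\frac34\|u\|\le2K\|y\|+\frac14\|u\|$, that is, $\|P_Sy\|\le4K\|y\|$. Lemma 1, with $v_n=y_ne_n$ and $a_n=s/y_n$, now gives $s\|1_B\|\le16K\|y\|$.

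The bands with $s=tq^{-j}$, $j\ge0$, partition $F$. Therefore

$$t\|1_F\|\le16K\|y\|\sum_{j\ge0}q^j=64K^2\|y\|.\qquad∎$$

**Proof of Theorem 1.**

**4 ⇒ 1.** Let $A$ be greedy for $x$, and let $0\le k\le|A|$. Put

$$D=\{1,\dots,k\},\qquad E=D\setminus A,\qquad F=A\setminus D,\qquad y=x-P_kx.$$

Then $E<F$, $|E|\le|F|$, the set $F$ is greedy for $y$, and

$$x-P_Ax=(y-P_Fy)+P_Ex.\tag{$**$}$$

The first term has norm at most $K\|y\|$. If the second is nonzero, let $t=\max_E|x_n|$. Since $A$ is greedy, $|y_n|\ge t$ on $F$. Also $\|1_S\|\le\Delta\|1_F\|$ for every $S\subset E$. Lemmas 1 and 2 give

$$\|P_Ex\|\le4\Delta\,t\|1_F\|\le256\,\Delta K^2\|y\|.$$

Thus $C_{sp}\le K+256\,\Delta K^2$.

**1 ⇒ 2.** Take $k=0$ and $k=|A|$.

**2 ⇒ 3.** Let $E<F$ with $0<|E|\le|F|$. Choose $F'\subset F$ with $|F'|=|E|$, and put $k=\max E$ and $H=\{1,\dots,k\}\setminus E$. The set $H\cup F'$ has $k$ elements and is greedy for $1_{\varepsilon E}+1_H+1_{\eta F'}$. The set $F\setminus F'$ is greedy for $1_{\eta F}$. Hence

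$$\|1_{\varepsilon E}\|\le C_p\|1_{\eta F'}\|\le C_pK\|1_{\eta F}\|.$$

**3 ⇒ 4.** Take all signs equal to $1$. ∎

## 3. The same proof in quasi-Banach spaces

Suppose only that $\|v+w\|^p\le\|v\|^p+\|w\|^p$, where $0<p\le1$. Keep the same $\delta$ and add $p$th powers throughout.

- The constant in Lemma 1 becomes $(4/(2^p-1))^{1/p}$.
- Identity $(*)$ gives $(3^p-1)\|u\|^p\le2(4K)^p\|y\|^p$.
- The geometric series becomes $\sum_{j\ge0} q^{jp}\le4K/p$, because $q^p\le1-p\delta$.

So Theorem 1 holds in every $p$-Banach space, with

$$C_{sp}^p\le K^p+\frac{32\,\Delta^p(4K)^{p+1}}{p\,(2^p-1)^2(3^p-1)}.$$

The resulting coefficient of $\Delta$ has order $K^{1+1/p}$. In the bound of [B, Section 4] it has order at least $K^{2+1/p}$.

## 4. The Lebesgue-type inequalities

For completeness, we derive from $(**)$ the other principal results of [BBL]: Theorems 1.12, 1.14, 1.15 and Proposition 1.13. These have exact constants, and here we use convexity and the averaging idea of [BBG]. This section condenses the known argument and corrects one inequality. Again $X$ is a Banach space.

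Define the following least constants.

- $\widehat L_m$ is the strong partially greedy constant restricted to $|A|=m$.
- $g_m^c$ is the quasi-greedy constant restricted to $|A|\le m$. In particular $g_0^c=1$.
- $\tilde g_m$ satisfies $\|P_Ax-P_{A'}x\|\le\tilde g_m\|x\|$ for greedy sets $A'\subset A$ with $|A|\le m$.
- $\omega_m$ satisfies $\|r+1_{\varepsilon E}\|\le\omega_m\|r+1_{\eta F}\|$ whenever $|E|\le|F|\le m$, $E\subset\{1,\dots,m\}$, $E<F\cup\operatorname{supp}r$, $F\cap\operatorname{supp}r=\emptyset$ and $\sup|r_n|\le1$.
- $sc_m$ is defined like $\omega_m$, with $r=0$.

The numbers $\widehat L_m$, $g_m^c$ and $\omega_m$ are all at least $1$.

**Theorem 2.** *For $m\ge1$,*

$$\widehat L_m\le g_m^c+\tilde g_m\,sc_m,\qquad \widehat L_m\le g_{m-1}^c\,\omega_m,\qquad \max(g_m^c,\omega_m)\le\max_{1\le j\le m}\widehat L_j .$$

*Consequently $\widehat L_1=\omega_1$, and $C_{sp}=1$ if and only if $\omega_m=1$ for all $m$.*

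*Proof.* Use $(**)$ with $|A|=m$, and put $r=y-P_Fy$. If $F=\emptyset$, then $x-P_Ax=y$. If $\min_F|y_n|=0$, then $x-P_Ax=0$. Otherwise scale so that $\min_F|y_n|=1$, and let $\eta_n=y_n/|y_n|$ on $F$.

For $0<s<1$, the set $F_s=\{n:|y_n|\ge1/s\}$ is greedy for $y$ and is a proper subset of $F$. Comparing coefficients gives

$$1_{\eta F}=\int_0^1(P_Fy-P_{F_s}y)\,ds,\qquad\text{so}\qquad r+1_{\eta F}=\int_0^1(y-P_{F_s}y)\,ds.$$

Since $|x_n|\le1$ on $E$, the vector $P_Ex$ is a convex combination of vectors $1_{\varepsilon E}$. Hence

$$\|P_Ex\|\le sc_m\|1_{\eta F}\|\le sc_m\tilde g_m\|y\|,\qquad \|r+P_Ex\|\le\omega_m\|r+1_{\eta F}\|\le\omega_mg_{m-1}^c\|y\|.$$

Together with $\|r\|\le g_m^c\|y\|$, these prove the first two inequalities.

Taking $k=0$ gives $g_m^c\le\max_{j\le m}\widehat L_j$. Now let $r,E,F$ be as in the definition of $\omega_m$, with $F\neq\emptyset$. Put $k=\max(E\cup\{0\})$, and choose $H\subset\{1,\dots,k\}\setminus E$ with $|H|=\max(0,k-|F|)$. Then $H\cup F$ is greedy for $r+1_{\varepsilon E}+1_H+1_{\eta F}$ and has size $j=\max(k,|F|)\le m$. Thus $\|r+1_{\varepsilon E}\|\le\widehat L_j\|r+1_{\eta F}\|$, which proves the third inequality.

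It follows that $\widehat L_1=\omega_1$, and that $C_{sp}=1$ forces all $\omega_m=1$. Conversely, if all $\omega_m=1$, then $g_m^c\le\max_{j\le m}\widehat L_j\le g_{m-1}^c$. By induction all these numbers equal $1$. ∎

**The numerical constant.** The proof in [BBL] gives $32$ in place of our $256$, and $8$ for real scalars. The integral above recovers these values. It gives $\|1_{\eta S}\|\le K\|1_{\eta F}\|\le2K^2\|y\|$ for $S\subset F$. Now apply Lemma 1 on $F$ and on $E$, noting that its constant is $2$ for real scalars.

**A correction.** The January 2020 version of [BBL, Theorem 1.14] states $g_m^c\le\widehat L_m$. The maximum over $j\le m$ is needed. On $\ell_1$, take

$$\|x\|=\max\bigl(|x_1-x_2|,\tfrac14|x_1+x_2|\bigr)+\sum_{n\ge3}|x_n|.$$

The vector $e_1+e_2$ shows that $g_2^c\ge2$. But if $A$ is greedy, $|A|=2$ and $k\le2$, then

$$\|x-P_Ax\|\le\|x-P_Ax\|_1\le\|x-P_2x\|_1\le\|x-P_kx\|.$$

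So $\widehat L_2=1$.

## 5. The order $K^2$ is optimal

The proof in Section 2 loses one factor $K$ in $(*)$ and another in the geometric series. The following example shows that no proof can give a smaller order.

**Proposition 3.** *For every even $N\ge2$, there is an equivalent norm on real $\ell_1$ for which the unit vector basis has $\Delta=1$, $K\le8N$ and $C_{sp}\ge N^2/2$.*

*Proof.* For $1\le j\le N$, call $\{N+2j-1,N+2j\}$ *level $j$*. Put

$$w_k=\sum_{j=1}^k j\,(e_{N+2j-1}-e_{N+2j})\quad(0\le k\le N),\qquad y=w_N.$$

Let $V$ be the absolutely convex hull of the unit ball of $\ell_1$ and the vectors $w_k/N$ with $k<N$. Each $h\in V$ satisfies $\|h\|_\infty\le1$ and $\|h\|_1\le N$. Let $\|\cdot\|$ be the Minkowski functional of the absolutely convex hull $U$ of $V\cup\{y\}$. Every $w_k$ has coefficient sum zero, so

$$\Bigl|\sum_nx_n\Bigr|\le\|x\|\le\|x\|_1 .$$

Thus $\|1_A\|=|A|$ and $\Delta=1$.

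To bound $K$, let $A$ be greedy for $x\in U$. Write $x=\alpha y+h$ with $|\alpha|\le1$ and $h\in V$. Since $\|h-P_Ah\|\le\|h\|_1\le N$, it suffices to show that $|\alpha|\,\|y-P_Ay\|\le7N$. This is clear if $\alpha=0$ or if $A$ meets no level.

Otherwise let $k+1$ be the lowest level that meets $A$. If an index of level $j$ lies outside $A$, greediness gives $|\alpha|j-1\le|\alpha|(k+1)+1$. Hence $y-P_Ay=w_k+g$, where $g$ is supported on at most $1+2/|\alpha|$ levels and $\|g\|_\infty\le N$. Therefore

$$|\alpha|\,\|y-P_Ay\|\le|\alpha|\bigl(N+2N(1+2/|\alpha|)\bigr)\le7N.$$

Finally, take $x=\frac N2\,1_{\{1,\dots,N\}}+y$. The union $A$ of the levels $j>N/2$ is a greedy set of size $N$. We have $\|x-P_Nx\|=\|y\|\le1$, while $x-P_Ax$ has coefficient sum $N^2/2$. So $C_{sp}\ge N^2/2$. ∎
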